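\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\vspace{1mm}\noindent{\bf #1}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tmM}{\widetilde{\mathcal{M}}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tmL}{\widetilde{\mathcal{L}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\tsig}{\tilde\sigma}
\newcommand{\tC}{\tilde C}
\newcommand{\tL}{\tilde L}
\newcommand{\td}{\tilde d}

\title{Which Search Improvements Are Safe\\for Social Learning in Agentic Markets?}
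\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study markets in which consumers screen firms at a cost before buying, and later consumers learn from the outcomes. \citet{lucier2026} showed that lowering the cost of every screen, at a fixed inspection depth, improves long-run learning and consumer utility. They left open the case in which consumers choose the depth. We determine exactly which changes in search technology improve these outcomes in every market, allowing costs and feasible depths to change together. If depth is fixed or chosen firm by firm, the necessary and sufficient condition compares cumulative costs, and it permits individual screens to become more expensive. If each consumer chooses one depth for all firms, as in the open question, a cost reduction is always beneficial if and only if it leaves every optional screen free. Any other cost reduction halts learning in some market and lowers long-run utility, even on average over the prior. The loss can be an arbitrarily large factor when some screen cannot be inspected.
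\end{abstract}

\section{Introduction}
\label{sec:intro}

AI agents change several features of consumer search at once. They make some checks nearly free, add overhead to others, and carry out checks that used to be impossible before a purchase. They also let the consumer decide how thorough the search should be. Since each search leaves a record that guides later consumers, these changes affect which firms the market ever learns about.

Consider a household hiring a moving company. It first confirms that a mover is available, and it may then arrange a detailed survey of the job. The survey is worthwhile for an expensive mover, where a mistake wastes a large payment, but not for a cheap newcomer. Now suppose that surveys become cheaper. If households decide on a survey mover by mover, the newcomer remains worth a try. If they give their agent a single instruction for all movers, they may switch to ``always survey''. The newcomer is then no longer worth contacting, and nobody finds out whether it is good.

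\citet{lucier2026} introduced a model of this interaction between search and learning. Their main theorem (Theorem~5.1) says that a coordinate-wise reduction in screening costs, at a fixed inspection depth, enlarges the set of learned firms and raises limit consumer utility. Their Theorem~5.4 reaches the same conclusions for an increase in depth, when only the first screen is costly. In their Section~7.1 each consumer chooses her own depth, and they ask which of their comparative statics survive.

\xhdr{Our contributions} are an exact condition that replaces these two sufficient conditions, and an answer to the open question for both theorems. Call a change of technology \emph{safe} if the conclusions above hold in every market. We show that each change is either safe or can \emph{backfire}, meaning that it strictly harms both learning and utility in some environment, in expectation over the prior.

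\xhdr{Fixed or per-firm depth.}
A change is safe if and only if three conditions hold: the maximum depth does not fall, the cumulative cost of each inspectable prefix of screens does not rise, and the cost of the cheapest route to a purchase does not rise (Theorem~\ref{thm:perfirm}). Both earlier theorems are special cases. The condition is strictly weaker than theirs even when depth is fixed.

\xhdr{Common depth.}
Suppose instead that each consumer picks one depth for all firms. A nontrivial change is then safe if and only if \emph{every} new option dominates \emph{every} old one (Theorem~\ref{thm:common}). In particular, no cost reduction is safe if it leaves a costly optional screen (Corollary~\ref{cor:open}). The failure is severe: under the better technology no uncertain firm is ever inspected, while under the worse one a superior firm is found with probability close to one (Theorem~\ref{thm:harm}).

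\xhdr{Implications and roadmap.}
The benefit of better search depends on how consumers can configure it, even when the platform records every screen outcome. Section~\ref{sec:model} sets up the model. Sections~\ref{sec:search} and~\ref{sec:learning} treat individual search and market learning, and Section~\ref{sec:compare} gives the characterizations. Section~\ref{sec:ext} considers uneven adoption and depths that can be revised during the search. Longer proofs are in the appendices.

\xhdr{Related Work.}
The closest work is \citet{lucier2026}. We use their model, their index policy, and their steady-state results for a common depth, all restated below. We also borrow four proof devices from them: coupling markets through per-firm feedback streams, emulating a shallow policy at a greater depth, appending an omitted firm to a search order, and analyzing two-point priors by a random walk. To our knowledge, the two orders on technologies, their necessity, and the constructions behind Theorem~\ref{thm:harm} are new.

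The consumer's problem descends from \citet{weitzman1979} and the multi-stage version in \citet{kleinberg2016}. Letting her choose the depth makes inspection partly optional \citep{doval2018}. Fixing a depth for each firm in advance gives a committing policy in the sense of \citet{beyhaghi2019} and \citet{chawla2024}. \citet{candelas2026} let firms subsidize inspection. These papers concern a single consumer's search.

Self-interested experimentation is known to abandon good options \citep{rothschild1974,banihashem2023}. \citet{liang2020} show that myopic choice among information sources can create learning traps with unbounded losses, and \citet{koh2026} show that slowing social learning can restore efficiency. Our negative results are similar in spirit. They differ in that the trap is caused by a given change in search technology, and we identify all changes that can cause one.

\section{Model and Preliminaries}
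\label{sec:model}

\xhdr{Consumers and firms.}
There are $m$ firms, and one consumer arrives in each round $i\in\mathbb N$. Firm $j$ charges a fixed price $P_j\ge0$. Consumer values $V_i\geq 0$ are i.i.d.\ and bounded, and $\oV$ is the maximum of their support. Each consumer--firm pair has $r$ ordered pass/fail \emph{screens}, drawn independently across pairs. Screen $k$ of firm $j$ passes with probability $\pi_{jk}\in(0,1)$, given that the earlier ones passed. A consumer buys from at most one firm. She pays its price, and she receives $V_i$ if all $r$ of its screens pass. The parameters $\pi_{jk}$ have independent, commonly known priors on $(0,1)$. A screen is \emph{uncertain} if its prior is not a point mass, and a firm is uncertain if one of its screens is.

\begin{definition}
A \emph{search technology} $\tau=(c,d,L)$ consists of depths $1\le d\le L\le r$ and costs $c_1,\dots,c_L\in[0,\infty)$. Its \emph{feasible depths} are $\mL=\{d,\dots,L\}$, and its \emph{cumulative costs} are $C_k=c_1+\dots+c_k$.
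\end{definition}

The number $r$ is fixed throughout. An \emph{environment} specifies the firms, prices, priors and value distribution. A \emph{market} $\mM$ adds a technology and a realization of each $\pi_{jk}$ in the support of its prior. A tilde marks quantities belonging to a second technology $\ttau$.

\xhdr{Consumer search and feedback.}
Knowing her value and the history, a consumer commits to a depth $\ell_j\in\mL$ for each firm. She then inspects screens, in order within each firm but possibly interleaving firms, and pays $c_k$ for each $k$-th screen. She may inspect at most $\ell_j$ screens of firm $j$, and she must inspect all $\ell_j$ to buy from it. We consider two regimes.
\begin{itemize}
\item \emph{Per-firm depth:} any vector in $\mL^m$ is allowed.
\item \emph{Common depth:} all $\ell_j$ must be equal, as in Section~7.1 of \citet{lucier2026}.
\end{itemize}
When $d=L$, both reduce to their baseline model. Consumers maximize expected utility net of prices and search costs. They do not inspect or buy when indifferent, they prefer the larger of two equally good common depths, and they resolve other ties by a fixed rule. All inspection outcomes enter the public history. A purchase also reveals the first failed screen, if any.

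\xhdr{Long-Term Outcomes.}
The \emph{learned set} $S(\mM)$ consists of the firms inspected infinitely often.\footnote{For an uncertain firm this is the event that beliefs about it converge to the truth. Counting all firms known a priori as learned would change none of our comparisons.} The \emph{limit consumer utility} $U(\mM)$ is the limit, as $i\to\infty$, of consumer $i$'s expected utility given the history and the true parameters. Both are random variables.

\begin{definition}\label{def:safe}
Fix a regime. The change from $\tau$ to $\ttau$ is \emph{safe} if any two markets $\mM,\tmM$ that differ only in having technologies $\tau,\ttau$ admit a coupling of their histories under which, almost surely,
\begin{equation}\label{eq:safe}
S(\tmM)\supseteq S(\mM)\qquad\text{and}\qquad U(\tmM)\ge U(\mM).
\end{equation}
The change \emph{can backfire} if there is an environment in which, with parameters drawn from the prior, $\E[U(\tmM)]<\E[U(\mM)]$ and $\Pr[j\in S(\tmM)]<\Pr[j\in S(\mM)]$ for some uncertain firm $j$.
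\end{definition}

Safety must hold for every realization of the parameters, so a safe change cannot backfire.

\section{Optimal Search and Dominance Between Depths}
\label{sec:search}

Consider a consumer with value $V$ and a firm with price $P$ and pass probabilities $p\in(0,1]^r$. For her subjective payoffs, $p$ is the vector of posterior means. Put $b_k=\prod_{h\le k}p_h$. Let $K$ be the first failed screen, with $K=r+1$ if all pass, so that $\Pr[K>k]=b_k$.

To \emph{visit} the firm at depth $\ell$ is to inspect it until a screen fails or $\ell$ screens pass, and to buy in the latter case. The \emph{gain} from a visit and the firm's \emph{index} are
\begin{align}
g_\ell(V,P,p)&=Vb_r-Pb_\ell-\E\big[C_{\min(K,\ell)}\big],\label{eq:gain}\\
\sigma_\ell(V,P,p)&=\frac{g_\ell}{b_\ell}=V\prod_{k>\ell}p_k-P-\sum_{k\le\ell}\frac{c_k}{\prod_{h=k}^{\ell}p_h}.\label{eq:index}
\end{align}
The index is continuous, and it is nondecreasing in $V$ and in each $p_k$. A \emph{list} is a policy that visits distinct firms in a fixed order until it buys.

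\begin{theorem}[{\citealp[Theorem~3.1 and Appendix~B]{lucier2026}}]\label{thm:index}
For any fixed depths $(\ell_j)$, the list of all firms with positive index, in decreasing order of index, is optimal among all search policies.
\end{theorem}

As in that paper, consumers follow this list at their chosen depths. If the $t$-th visit of a list has gain $g^{(t)}$, purchase probability $b^{(t)}$ and index $\sigma^{(t)}$, the list earns
\begin{equation}\label{eq:list}
\sum_t g^{(t)}\prod_{s<t}\big(1-b^{(s)}\big)=\sum_t\sigma^{(t)}\Pr[\text{visit $t$ occurs and ends in a purchase}].
\end{equation}
This is at most the largest of zero and the indices on the list.

\begin{definition}
Depth $\tilde\ell$ of $\ttau$ \emph{dominates} depth $\ell$ of $\tau$ if $\tilde\ell\ge\ell$ and $\tC_k\le C_{\min(k,\ell)}$ for all $k\le\tilde\ell$.
\end{definition}

\begin{lemma}\label{lem:dom}
If $\tilde\ell$ dominates $\ell$, then $\tilde g_{\tilde\ell}\ge g_\ell$ at every $(V,P,p)$. If $\tilde\ell_j$ dominates $\ell_j$ for each firm $j$, then the optimal payoff under $\ttau$ at depths $(\tilde\ell_j)$ is at least that under $\tau$ at depths $(\ell_j)$.
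\end{lemma}
\begin{proof}
We have $b_{\tilde\ell}\le b_\ell$, and $\tC_{\min(K,\tilde\ell)}\le C_{\min(K,\ell)}$ for every $K$. The first claim follows from \eqref{eq:gain}. For the second, run the optimal list for $\tau$ under $\ttau$, at the new depths. In \eqref{eq:list}, the gains were positive and weakly increase, and each factor $1-b^{(s)}$ weakly increases.
\end{proof}

\begin{lemma}\label{lem:listed}
With per-firm depth, a firm is on the consumer's list if and only if its index is positive at some feasible depth.
\end{lemma}
\begin{proof}
Listed firms have positive index. If an unlisted firm had $g_\ell>0$, the consumer could assign it depth $\ell$ and append it. Every purchase probability is below one, so this would strictly increase \eqref{eq:list}.
\end{proof}

With a common depth this argument fails, since changing one firm's depth changes them all.

\section{Feedback and Learning}
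\label{sec:learning}

A visit reveals exactly $K$, at any depth. We may therefore draw in advance, for each firm $j$, an i.i.d.\ stream $K_j(1),K_j(2),\dots$ with the true law, and use $K_j(z)$ at its $z$-th visit. Let $p_j(z)$ be the vector of posterior means given the first $z\geq0$ entries. It does not depend on the technology. The \emph{stream coupling} runs two markets on the same streams and values. Define
\begin{align*}
S^-(\tau)&=\Big\{j:\ \min_{\ell\in\mL}\sigma_\ell(\oV,P_j,p_j(z))>0\text{ for all }z\ge0\Big\},\\
S^+(\tau)&=\Big\{j:\ \max_{\ell\in\mL}\sigma_\ell(\oV,P_j,p_j(z))>0\text{ for all }z\ge0\Big\}.
\end{align*}

\begin{proposition}\label{prop:sandwich}
In both regimes, $S^-(\tau)\subseteq S(\mM)\subseteq S^+(\tau)$ almost surely. With per-firm depth, $S(\mM)=S^+(\tau)$ almost surely, so firms are learned independently of one another.
\end{proposition}

\xhdr{Utility implications.}
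Consider a consumer who knows the true parameters and may search only the firms in $S$. Let $U^*_\tau(S)$ be her optimal payoff in the given regime, averaged over her value.

\begin{lemma}\label{lem:limit}
Almost surely, the following hold.
\begin{itemize}
\item[(a)] In both regimes, $U(\mM)$ exists and equals $U^*_\tau(S(\mM))$.
\item[(b)] With a common depth, let $V$ be in the support of the value distribution, and let $\ell$ be any optimal depth for the informed consumer with value $V$ and firm set $S(\mM)$. Then each $j\notin S(\mM)$ has $\sigma_\ell(V,P_j,\bar p_j)\le0$, where $\bar p_j$ denotes its final posterior means.
\end{itemize}
\end{lemma}

The common-depth statements are Proposition~7.2 and Lemma~7.3 of \citet{lucier2026}. Appendix~\ref{app:learning} proves Proposition~\ref{prop:sandwich} and the per-firm case of (a).

\section{The Impact of Changing the Search Technology}
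\label{sec:compare}

We begin with per-firm depth, which includes the fixed-depth model.

\begin{definition}
Technology $\ttau$ \emph{improves on} $\tau$ if
\[
\text{\rm(A1) }\ \tL\ge L,\qquad
\text{\rm(A2) }\ \tC_k\le C_k\text{ for all }k\le L,\qquad
\text{\rm(A3) }\ \tC_{\td}\le C_d.
\]
\end{definition}

\begin{theorem}\label{thm:perfirm}
With per-firm depth, the change from $\tau$ to $\ttau$ is safe if $\ttau$ improves on $\tau$. Otherwise it can backfire, even with a single firm that has a single uncertain screen.
\end{theorem}

\begin{proof}[Proof of safety]
Each $\ell\in\mL$ is dominated by $\max(\ell,\td)$, which lies in $\tmL$ by (A1). Indeed, (A2) handles $k\le\ell$, and for $\ell<k\le\td$ we have $\tC_k\le\tC_{\td}\le C_d\le C_\ell$. Gains and indices have the same sign, so Lemma~\ref{lem:dom} gives $S^+(\tau)\subseteq S^+(\ttau)$ under the stream coupling. By Proposition~\ref{prop:sandwich}, $S(\mM)\subseteq S(\tmM)$. Lemmas~\ref{lem:dom} and~\ref{lem:limit}(a) now yield
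\begin{equation}\label{eq:chain}
U(\mM)=U^*_\tau(S(\mM))\le U^*_{\ttau}(S(\mM))\le U^*_{\ttau}(S(\tmM))=U(\tmM).\qedhere
\end{equation}
\end{proof}

The converse is proved in Appendix~\ref{app:single}. Theorem~5.1 of \citet{lucier2026} is the case $d=L=\td=\tL$ with $\tilde c\le c$. Their Theorem~5.4 is the case $d=L<\td=\tL$ with costs $(c_1,0,\dots,0)$.

Many other changes are safe. One example replaces costs $(4,4)$ at fixed depth two by $(1,5,2)$ at fixed depth three, although this raises the second cost and adds a costly third screen. At fixed depth two, moving from $(5,1)$ to $(1,5)$ is safe, and moving back can backfire.

\subsection{Common Depth and the Cost of a Single Instruction}
\label{sec:common}

The next example makes the story of the movers precise.

\begin{example}
Let $r=2$, $\mL=\{1,2\}$ and $V\equiv100$, and lower the costs from $c=(2,9)$ to $\tilde c=(2,6)$. Firm $Y$ has price $76$ and known parameters $(\frac12,\frac12)$. Firm $X$ has price $0$ and $\pi_1=\frac12$. Its parameter $\pi_2$ is $0.99$ with prior probability $\frac2{49}$ and $0.01$ otherwise, with mean $0.05$. The initial gains are
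\[
\begin{array}{c|ccc}
 & g_1=\tilde g_1 & g_2 & \tilde g_2\\\hline
X & 0.5 & -4 & -2.5\\
Y & -15 & -0.5 & 1
\end{array}
\]
Under $\tilde c$, every consumer chooses depth two and ignores $X$, so $U(\tmM)=1$. Under $c$, consumers visit $X$ until its second screen has failed more often than it has passed. If $\pi_2=0.99$, then with probability $\frac{98}{99}$ this never happens, and $U(\mM)=47.5$. Hence $\E[U(\mM)]=\frac{190}{99}>1$.
\end{example}

This example reflects a general rule. To state it, we first discard redundant depths. If $d<L$ and $c_{d+1}=0$, then depth $d+1$ dominates depth $d$, so $d$ is never chosen as the common depth. Raising $d$ by one then changes neither behavior nor $C_d$. We may thus assume that technologies are \emph{reduced}, meaning that $d=L$ or $c_{d+1}>0$.

\begin{definition}
Technology $\ttau$ \emph{supersedes} $\tau$ if it improves on $\tau$ and, in addition, $\td\ge L$ and $\tC_{\tL}\le C_d$.
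\end{definition}

Under an improvement, each old depth is dominated by some new depth. If $\ttau$ supersedes $\tau$, each old depth $\ell$ is dominated by every new depth $\tilde\ell$: we have $\tilde\ell\ge\td\ge L\ge\ell$, condition (A2) handles $k\le\ell$, and $\tC_k\le\tC_{\tL}\le C_d\le C_\ell$ handles $k>\ell$.

\begin{theorem}\label{thm:common}
Let $\tau\ne\ttau$ be reduced. With a common depth, the change from $\tau$ to $\ttau$ is safe if $\ttau$ supersedes $\tau$. Otherwise it can backfire.
\end{theorem}

The main work lies in the following stronger form of the negative statement.

\begin{theorem}\label{thm:harm}
Let $\tau\ne\ttau$ be reduced, and suppose that $\ttau$ improves on $\tau$ but does not supersede it. There are numbers $0<\tilde u<u$ such that, for every $\epsilon>0$, some environment has the following properties under a common depth.
\begin{itemize}
\item Under $\ttau$, no uncertain firm is ever inspected, and $U(\tmM)\le\tilde u$.
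\item Under $\tau$, with probability at least $1-\epsilon$ over the prior and the history, some uncertain firm is learned and $U(\mM)\ge u$.
\end{itemize}
If $\tL<r$, the ratio $\tilde u/u$ can be made arbitrarily small.
\end{theorem}

The proof is in Appendices~\ref{app:trap} and~\ref{app:harm}. It uses many copies of a known firm $Y$ and many copies of an uncertain firm $X$. Under $\ttau$, the copies of $Y$ draw every consumer to a depth at which $X$ is not worth visiting. Under $\tau$ they fail to do so. The difficulty is that $\ttau$ may make $X$ far more attractive at other depths. Firm $Y$ must outweigh that attraction while staying below the value of a good copy of $X$. We show that this can always be arranged at the shallowest or the deepest depth of $\ttau$.

\begin{proof}[Proof of Theorem~\ref{thm:common}]
If $\ttau$ supersedes $\tau$, then Lemma~\ref{lem:dom} and Proposition~\ref{prop:sandwich} give
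\[
S(\mM)\subseteq S^+(\tau)\subseteq S^-(\ttau)\subseteq S(\tmM)
\]
under the stream coupling, and \eqref{eq:chain} follows as before. If $\ttau$ does not improve on $\tau$, use Theorem~\ref{thm:perfirm}, since the regimes coincide for a single firm. In the remaining case apply Theorem~\ref{thm:harm} with $(1-\epsilon)u>\tilde u$, noting that limit utility is nonnegative.
\end{proof}

This settles when the two comparisons of \citet{lucier2026} extend to their model of endogenous depth.

\begin{corollary}\label{cor:open}
Let $\ttau\ne\tau$ be obtained by lowering costs, by making further screens inspectable for free, or both. That is, $\td=d$, $\tL\ge L$, $\tilde c_k\le c_k$ for $k\le L$, and $\tilde c_k=0$ for $L<k\le\tL$. With a common depth, the change is safe if $\tilde c_k=0$ for all $d<k\le L$. Otherwise it can backfire, and the conclusions of Theorem~\ref{thm:harm} hold.
\end{corollary}
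\begin{proof}
Reduce both technologies. They remain distinct, and $\ttau$ still improves on $\tau$. In the first case the reduced $\ttau$ has minimum depth $\tL\ge L$, and $\tC_{\tL}=\tC_d\le C_d$, so it supersedes $\tau$. In the second case its minimum depth is less than $L$, so it does not.
\end{proof}

\section{Extensions}
\label{sec:ext}

Proofs for this section are in Appendix~\ref{app:ext}.

\subsection{Uneven Adoption}

Suppose each consumer independently belongs to one of finitely many groups, each of positive probability. Groups have their own technologies and value distributions, but they share the firm parameters and the history.

\begin{proposition}\label{prop:groups}
With per-firm depth, suppose each group's technology is either unchanged or replaced by one that improves on it. Under some coupling, almost surely, the learned set weakly expands and every group's limit utility weakly increases.
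\end{proposition}

In particular, consumers who do not adopt the new technology are not harmed in the long run.

\subsection{Revisable Depth}

Now remove commitment altogether. The consumer may inspect up to $L$ screens of each firm, and she may buy from any firm that has passed at least $d$. Call a firm \emph{viable} for her if $\max_{\ell\in\mL}g_\ell>0$. She follows a deterministic optimal policy that ignores non-viable firms and drops any firm that fails a screen. We show in Appendix~\ref{app:ext} that such a policy exists.

\begin{proposition}\label{prop:revisable}
With revisable depth, the following hold.
\begin{itemize}
\item[(a)] Among environments in which each firm has at most one uncertain screen, the change from $\tau$ to $\ttau$ is safe if $\ttau$ improves on $\tau$, and otherwise it can backfire.
\item[(b)] There is a two-firm market in which lowering one cost strictly lowers the probability of learning a firm with two uncertain screens.
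\end{itemize}
\end{proposition}

The failure in (b) has a different source from that in Theorem~\ref{thm:harm}, whose firms have at most one uncertain screen each. A consumer may now check a firm only to learn whether she has a fallback, and then buy elsewhere. The firm's early screens are sampled without its later ones, so bad news about the former can arrive before good news about the latter.

\section{Discussion}
\label{sec:discussion}

With per-firm depth, a change is safe exactly when each old option is dominated by a new one. With a common depth, each old option must be dominated by all new ones. For the designer of a shopping agent, this is a reason to set thoroughness separately for each firm.

\xhdr{Scope and further directions.}
Our results assume fixed prices and screen-level feedback. \citet{lucier2026} show that more informative search can be harmful when either assumption is dropped, and we have not characterized the safe changes in those settings. We also lack a characterization for revisable depth with several uncertain screens per firm. Finally, the environments in Theorem~\ref{thm:harm} are tailored to the technologies and may need many firms and large values. It would be useful to bound the loss in terms of these quantities.

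\appendix

\section{Proofs from Section~\ref{sec:learning}: Feedback and Learning}
\label{app:learning}

\subsection{Proof of Proposition~\ref{prop:sandwich}}
\begin{proof}
Let $j\in S(\mM)$. For every $z$, the consumer who makes visit $z+1$ has value at most $\oV$, and her index for $j$ at beliefs $p_j(z)$ is positive at some feasible depth. Thus $j\in S^+(\tau)$.

For the other inclusions, define
\[
\psi(V)=\min_{\ell\in\mL}\sigma_\ell(V,P_j,p_j(z))
\]
with a common depth, and use the maximum instead with per-firm depth. While beliefs about $j$ are $p_j(z)$, any consumer with $\psi(V)>0$ lists $j$, by Theorem~\ref{thm:index} or Lemma~\ref{lem:listed} respectively.

Consider the event that $j$ is visited exactly $z$ times in total and $\psi(\oV)>0$. By continuity and the definition of $\oV$, the values with $\psi(V)>0$ have some probability $\alpha>0$. A consumer who lists $j$ visits it whenever all other firms would fail their first screens. So in each round after the $z$-th visit, the conditional probability of a visit is at least $\alpha\prod_{h\ne j}(1-\pi_{h1})>0$. By the conditional Borel--Cantelli lemma, the event is null.

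Hence, almost surely, each $j\notin S(\mM)$ has $\psi(\oV)\le0$ at its final beliefs. This gives $S^-(\tau)\subseteq S(\mM)$ with a common depth, and $S^+(\tau)\subseteq S(\mM)$ with per-firm depth. Membership in $S^+(\tau)$ depends only on a firm's own stream, which gives independence.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}(a) for Per-Firm Depth}
\begin{proof}
Write $S=S(\mM)$. By the preceding proof, firms outside $S$ eventually appear on no list. Almost surely, every screen of a firm in $S$ is observed infinitely often. A Bernoulli posterior is consistent at every parameter in the support of its prior \citep{freedman1963}, so posterior means on $S$ converge to the truth.

There are finitely many lists on $S$ with feasible depths, and each has a payoff that is polynomial in $V$ and the pass probabilities. Let $\delta_i$ be the largest difference between the subjective and true payoffs in round $i$, over these lists and $V\in[0,\oV]$. Then $\delta_i\to0$. Eventually consumer $i$ uses a subjectively best list among them, so her true payoff is within $2\delta_i$ of the best true payoff. Averaging over $V$ proves the claim.
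\end{proof}

\section{Proofs from Section~\ref{sec:compare}: Changing the Search Technology}

In this appendix all consumers have the same value $V$. A \emph{template} is a price together with a vector $p\in(0,1]^r$. Coordinates that we do not mention equal $1$. We verify strict inequalities for templates and then perturb them into firms with interior parameters.

\subsection{Completing the Proof of Theorem~\ref{thm:perfirm}}
\label{app:single}
\begin{proof}
Suppose $\ttau$ does not improve on $\tau$. We find a value and a template with
\begin{equation}\label{eq:separate}
g_\ell>0\ \text{ for some }\ell\in\mL,\qquad \tilde g_\ell<0\ \text{ for all }\ell\in\tmL.
\end{equation}

\emph{(A1) fails.} Take $p_L=\frac12$, $P=2C_L+2$ and $V=2P-1$. Then $g_L=(V-P)/2-C_L=\frac12$. Every $\ell\in\tmL$ is below $L$, so $\tilde g_\ell\le V/2-P=-\frac12$.

\emph{(A1) holds and (A2) fails at $k$.} Pick $w\in(C_k,\tC_k)$, and take $p_k=\rho<\frac12$, $P=w/\rho$ and $V=2P$. Then $g_L=w-C_k-\rho(C_L-C_k)$, which is positive for small $\rho$. For $\ell\ge k$ we have $\tilde g_\ell\le w-\tC_k<0$. For $\ell<k$ we have $\tilde g_\ell\le2w-w/\rho<0$.

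\emph{(A3) fails.} Take $P=0$ and $V\in(C_d,\tC_{\td})$. Then $g_d=V-C_d>0$ and $\tilde g_\ell\le V-\tC_{\td}<0$.

By continuity, \eqref{eq:separate} holds on an open subset of $(0,1)^r$. Choose a closed segment in this set parallel to the first axis, and take one firm with the uniform prior on it. The true parameters and all posterior means lie on the segment. Under $\tau$, every consumer inspects the firm and $U(\mM)>0$. Under $\ttau$, nobody does and $U(\tmM)=0$.
\end{proof}

\subsection{From Two Templates to a Learning Trap}
\label{app:trap}

\begin{lemma}\label{lem:trap}
Fix a value $V$, templates $X$ and $Y$, and a screen $s$ with $\rho:=p^X_s<1$. Let $X^+$ be $X$ with $p_s$ raised to $1$, and put $G=\max_{\ell\in\mL}g^{X^+}_\ell$. Suppose some $e\in\tmL$ has $T:=\tsig^Y_e>0$, and that:
\begin{itemize}
\item[\rm(T1)] $\tsig^X_e<0$, and $\max(\tsig^X_\ell,\tsig^Y_\ell)<T$ for all $\ell\in\tmL\setminus\{e\}$;
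\item[\rm(T2)] either $\sigma^X_\ell>0$ for all $\ell\in\mL$, or else $\sigma^X_\ell>0$ for some $\ell\in\mL$ and $\sigma^Y_\ell<0$ for all $\ell\in\mL$;
\item[\rm(T3)] $T<\lambda G$, for a given $\lambda\in(0,1]$.
\end{itemize}
Then the two properties in Theorem~\ref{thm:harm} can be achieved for every $\epsilon>0$, with numbers $0<\tilde u<\lambda u$ that do not depend on $\epsilon$.
\end{lemma}

\begin{proof}
\emph{The environment.} Replace each coordinate equal to $1$ by $1-\eta$. Make all screens known except screen $s$ of $X$. Its parameter is \emph{high}, equal to $1-\eta$, with prior probability $\rho$, and otherwise it is \emph{low}, equal to $\eta$. As $\eta\to0$, the prior means tend to the templates $X$ and $Y$, and the high type tends to $X^+$. All hypotheses are strict inequalities, so they persist for some fixed $\eta<\frac12$. From now on $X$, $Y$, $X^+$, $T$ and $G$ refer to the perturbed quantities. Put $\tilde u=T$ and $u=G$. The environment has $n$ copies of $Y$ and $N$ independent copies of $X$.

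\emph{Under $\ttau$.} At the initial beliefs, the optimal list at depth $e$ consists of the copies of $Y$, and it earns $T\big(1-(1-b^Y_e)^n\big)$. By \eqref{eq:list} and (T1), every other depth earns at most some $T_0<T$ that depends on neither $n$ nor $N$. Fix $n$ so large that $e$ is the unique optimal depth. The first consumer inspects no copy of $X$, so beliefs do not move. By induction the same holds for every consumer, and $U(\tmM)\le T$.

\emph{Under $\tau$.} Call a copy of $X$ \emph{lucky} if it is high and, in every prefix of its stream, screen $s$ has passed at least as often as it has failed. By the gambler's ruin formula, each copy is independently lucky with probability $\rho(1-2\eta)/(1-\eta)>0$. Choose $N$ so that some copy is lucky with probability at least $1-\epsilon$. The posterior odds of being high equal the prior odds times $((1-\eta)/\eta)^{\#\text{passes}-\#\text{failures}}$. Hence a lucky copy's posterior mean never falls below the prior mean.

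Suppose that a lucky copy $j$ exists but $S=S(\mM)$ contains no high copy. Then $j\notin S$. Lemma~\ref{lem:limit}(b) and the monotonicity of the index give
\begin{equation}\label{eq:excluded}
\sigma^X_\ell\le0\quad\text{for every depth $\ell$ that is optimal for the informed consumer on $S$.}
\end{equation}
This contradicts the first alternative of (T2). Under the second alternative, take any such optimal $\ell$. The set $S$ consists of copies of $Y$, whose indices are negative, and low copies of $X$, whose true indices at $\ell$ are at most $\sigma^X_\ell\le0$. So the optimal payoff on $S$ is zero. Every depth achieves zero, and hence every depth is optimal. Now \eqref{eq:excluded} applies to all of $\mL$, contradicting (T2).

Therefore, almost surely on the event that a lucky copy exists, some high copy is learned. Lemma~\ref{lem:limit}(a) then gives $U(\mM)\ge G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:harm}}
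\label{app:harm}
\begin{proof}
We construct templates for Lemma~\ref{lem:trap} in three cases:
\begin{enumerate}
\item $\td<d$;
\item $d\le\td<L$, and $\tC_k<C_k$ for some $k\le\td$;
\item neither of the above.
\end{enumerate}
In each case, $T$ and the auxiliary constants $w,y,\gamma$ do not depend on $V$. We choose $V$ last, large enough that prices are nonnegative, $w/V<1$, and the stated inequalities hold.

\medskip
\emph{The template $X$ in Cases 1 and 2.}
Put $e=\td$. In both cases $e<L\le\tL$, so $\tilde c_{e+1}>0$ because $\ttau$ is reduced. We find $X$ and $T>0$ with
\begin{equation}\label{eq:X}
\sigma^X_\ell>0\ \text{ for }e<\ell\le L,\qquad
\tsig^X_e<0,\qquad
\tsig^X_\ell<T\ \text{ for }\ell\in\tmL,\qquad G>T.
\end{equation}

First let $\tL<r$. Take $P_X=2C_L+2$, $w=2P_X-1$ and $T=w+1$. Set $p_{e+1}=\frac12$ and $p_r=w/V$, with $s=r$. By \eqref{eq:index}, $\sigma^X_\ell\ge w-P_X-2C_L=1$ for $e<\ell\le L$. Also $\tsig^X_e\le w/2-P_X<0$, and $\tsig^X_\ell\le w$ for every $\ell\in\tmL$. Finally $G\ge(V-P_X)/2-C_L$. So \eqref{eq:X} holds, and $T/G\to0$ as $V\to\infty$.

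Next let $\tL=r$. Take $s=e+1$, so that $0<\tC_s\le C_L$ by (A2). Fix $\rho\in(0,1)$ with $\tC_s/\rho>C_L+1$, and put
\[
y=\frac{C_L+1}{\rho},\qquad p_s=\rho,\qquad P_X=V-y,\qquad T=y-\frac{\tC_s}{\rho}+1>0.
\]
For $e<\ell\le L$ we have $\sigma^X_\ell\ge y-C_L/\rho>0$. For $\ell>e$ we have $\tsig^X_\ell\le y-\tC_s/\rho<T$. Moreover $\tsig^X_e\le y-(1-\rho)V<0$ and $G\ge y-C_L>T$. Again \eqref{eq:X} holds.

\medskip
\emph{The template $Y$ in Case 1.}
Let all pass probabilities be $1$ and $P_Y=V-T-\tC_e$. Then
\begin{equation}\label{eq:Y}
\tsig^Y_\ell=T-(\tC_\ell-\tC_e)\qquad\text{for }\ell\in\tmL.
\end{equation}
This equals $T$ at $e$ and is smaller at every other depth, since $\tilde c_{e+1}>0$. Together with \eqref{eq:X}, this gives (T1). All depths in $\mL$ exceed $e$, so the first alternative of (T2) holds.

\medskip
\emph{The template $Y$ in Case 2.}
Fix $\gamma\in(0,1)$ with $(C_k-\tC_k)/\gamma>T+\tC_e$. Put
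\[
p_k=\gamma,\qquad P_Y=V-T-\tC_k/\gamma-(\tC_e-\tC_k).
\]
Since $k\le e$, equation \eqref{eq:Y} holds again, and so does (T1). Under $\tau$, a depth $\ell\ge k$ has
\[
\sigma^Y_\ell\le V-P_Y-C_k/\gamma\le T+\tC_e-(C_k-\tC_k)/\gamma<0.
\]
A depth $\ell<k$ has $\sigma^Y_\ell\le\gamma V-P_Y$, which is negative for large $V$. As $\sigma^X_L>0$, the second alternative of (T2) holds.

\medskip
\emph{Two facts in Case 3.}
Here $d\le\td$. We claim that
\begin{itemize}
\item[(i)] $\tC_{\tL}>C_d$;
\item[(ii)] either $\tL>L$, or else $\tL=L$ and $\tC_k<C_k$ for some $k\le L$.
\end{itemize}
If $\td\ge L$, then (i) holds because $\ttau$ does not supersede $\tau$. If $\td<L$, then $\tC_{\td}=C_{\td}$ by (A2) and the failure of Case~2. Since $\ttau$ is reduced, $\tC_{\tL}>\tC_{\td}=C_{\td}\ge C_d$, which proves (i).

If (ii) failed, (A1) and (A2) would give $\tL=L$ and $\tilde c=c$. Then $\ttau\ne\tau$ forces $d<\td\le L$. Since $\tau$ is reduced, $\tC_{\td}\ge C_{d+1}>C_d$, contradicting (A3).

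\medskip
\emph{The template $X$ in Case 3.}
Put $e=\tL$. By (i) we can pick $w\in(C_d,\tC_e)$. Take $P_X=0$, $s=r$, $p_r=w/V$ and $T=w+1$. The first $r-1$ screens pass surely, so $g^X_\ell=w-C_\ell$ and $\tilde g^X_\ell=w-\tC_\ell$. Hence $\sigma^X_d>0$ and $\tsig^X_e<0$. For $\ell<e$ we have $b_\ell=1$, so $\tsig^X_\ell\le w<T$. Finally $G\ge V-C_d$, so $T/G\to0$ as $V\to\infty$.

\medskip
\emph{The template $Y$ in Case 3.}
Set $p_e=\gamma\in(0,1)$. If $\tL=L$, also set $p_k=\gamma$ for the screen $k$ in (ii). Put
\[
P_Y=V-T-\sum_{h\le e}\frac{\tilde c_h}{\prod_{t=h}^e p_t},
\]
so that $\tsig^Y_e=T$. At any depth $\ell<e$, under either technology, the index of $Y$ is at most $\gamma V-P_Y$. For fixed $\gamma$ and large $V$ this is negative. This gives (T1), and if $\tL>L$ it also gives the second alternative of (T2).

If $\tL=L$, it remains to make $\sigma^Y_L$ negative. By \eqref{eq:index},
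\[
T-\sigma^Y_L=
\begin{cases}
(C_L-\tC_L)/\gamma,&k=L,\\[1mm]
(C_k-\tC_k)(\gamma^{-2}-\gamma^{-1})+(C_L-\tC_L)/\gamma,&k<L.
\end{cases}
\]
By (ii) and (A2), this tends to infinity as $\gamma\to0$. A small $\gamma$ therefore gives (T2).

\medskip
In every case (T3) holds with $\lambda=1$. When $\tL<r$, it holds with any prescribed $\lambda\in(0,1]$ once $V$ is large. Lemma~\ref{lem:trap} completes the proof.
\end{proof}

\section{Proofs from Section~\ref{sec:ext}: Extensions}
\label{app:ext}

\subsection{Proof of Proposition~\ref{prop:groups}}
\begin{proof}
A visit reveals $K$ whichever group makes it, so the stream coupling still applies. Repeat the proof of Proposition~\ref{prop:sandwich}, multiplying $\alpha$ by the probability of the relevant group. It shows that $j$ is learned if and only if, for every $z$, some group has a positive index at $p_j(z)$, at its highest value and one of its feasible depths. By Lemma~\ref{lem:dom}, improving the technologies preserves this condition. The proof of Lemma~\ref{lem:limit}(a) and the inequalities \eqref{eq:chain} then apply to each group separately.
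\end{proof}

\subsection{Proof of Proposition~\ref{prop:revisable}}

We first record two properties of optimal search with revisable depth.

\begin{lemma}\label{lem:revisable}
Some deterministic optimal policy ignores all non-viable firms and drops failed firms. Under any such policy, if a viable firm $j$ would pass all its screens and every other firm would fail its first, the consumer buys from $j$.
\end{lemma}
\begin{proof}
Dropping failed firms is clearly harmless. Take an optimal policy that does so, and a non-viable firm $j$. Conditional on the other firms' outcomes, the policy inspects $j$ up to some depth $\ell$ while it passes, and then either buys from it or does not. The expected net payoff from $j$ is thus at most zero. Replace $j$ by a free private simulation, and leave whenever the policy would buy from $j$. This weakly raises the payoff, and some fixed outcome of the simulation does at least as well. Repeat for each non-viable firm.

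For the second claim, the stated path has positive subjective probability. If the policy does not buy from $j$ on it, it leaves without buying after seeing $j$ pass some $k\ge0$ screens. Choose $\ell\in\mL$ with $g_\ell>0$. If $k\le\ell$, completing a visit at depth $\ell$ is worth at least $g_\ell/b_k>0$. If $k>\ell$, buying at once is worth $Vb_r/b_k-P_j\ge\sigma_\ell>0$. Either contradicts optimality.
\end{proof}

\begin{proof}[Proof of part (a)]
The example in Appendix~\ref{app:single} has one firm, for which revision is of no use, so it proves the negative claim.

Suppose $\ttau$ improves on $\tau$. Couple the markets by using one outcome stream for each firm and screen. Let $p_j(z)$ now denote beliefs after $z$ observations of the uncertain screen of $j$, choosing any screen if $j$ has none. If $j$ is viable at $(\oV,p_j(z))$, then Lemma~\ref{lem:revisable} and the argument of Proposition~\ref{prop:sandwich} show that another observation almost surely arrives. Otherwise $j$ is never inspected again. Thus $S(\mM)=S^+(\tau)$ for this definition of $p_j(z)$, and beliefs on this set converge to the truth. The same holds for $\tmM$, so $S(\mM)\subseteq S(\tmM)$ as before. There are finitely many deterministic policies, so the proof of Lemma~\ref{lem:limit}(a) also applies.

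It remains to show that $U^*_{\ttau}(S)\ge U^*_\tau(S)$. By (A1), the inspections of any policy for $\tau$ can be carried out under $\ttau$. When that policy buys at a depth $\ell<\td$, continue to depth $\td$, buying if the added screens pass and leaving otherwise. By (A2) and (A3), the realized search cost on each firm does not rise. Any purchase that is skipped would have earned $-P_j\le0$. So the payoff weakly rises, and \eqref{eq:chain} follows.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $r=3$, $\mL=\{1,2\}$, $V\equiv40$ and zero prices, with $c=(1,41)$ and $\tilde c=(1,\frac32)$. Firm $Y$ has known parameters $(1-\eta,\frac12,\frac12)$. For firm $X$:
\begin{itemize}
\item $\pi_1$ is $1-\eta$ with prior probability $\frac49$, and $\frac1{10}$ otherwise;
\item $\pi_2=1-\eta$ is known;
\item $\pi_3$ is $1-\eta$ with prior probability $\frac15$, and $\eta$ otherwise.
\end{itemize}
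Its true parameters are $(\frac1{10},1-\eta,1-\eta)$.

As $\eta\to0$, the prior means tend to $(\frac12,1,\frac15)$ for $X$ and $(1,\frac12,\frac12)$ for $Y$. There are finitely many policies, so for small $\eta$ any policy that is optimal at the initial beliefs is also optimal in this limit problem. In the limit problem, buying from $X$ after one or two passes is worth $8$. Buying from $Y$ is worth $10$ after one pass and $20$ after two.

\emph{Under $c$.} Second screens cost more than $V$ and are never inspected. In the limit problem, starting with $X$ earns at most $8$, while inspecting $Y$ and buying on a pass earns $9$. So at the initial beliefs, $X$ is inspected only after $Y$ fails, and it is then bought if it passes. This first inspection occurs almost surely. With probability $\frac1{10}-o(1)$, it ends in a purchase that meets the need, and from then on passes of the third screen always outnumber its failures. On this event the posterior mean of $\pi_3$ stays at $1-o(1)$, and that of $\pi_1$ is at least $\frac1{10}$. Hence $g^X_1\ge3-o(1)$ forever. By Lemma~\ref{lem:revisable},
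\[
\Pr[X\in S(\mM)]\ge\tfrac1{10}-o(1).
\]

\emph{Under $\tilde c$.} Consider the following policy in the limit problem. Inspect the first screen of $X$. If it fails, visit $Y$ at depth one. If it passes, visit $Y$ at depth two, and buy from $X$ should $Y$ fail. This earns
\[
-1+\tfrac12\cdot9+\tfrac12\big(-\tfrac52+\tfrac12\cdot20+\tfrac12\cdot8\big)=\tfrac{37}{4}.
\]
Now consider the path on which every inspected screen passes. A policy that does not inspect $X$ on this path earns at most $\max\big(9,\,-\frac52+\frac12\cdot20+\frac12\cdot3\big)=9$. So every optimal policy inspects $X$ on this path. It does not buy from $X$ there, since continuing with $Y$ is worth at least $9$.

Therefore, with true probability at least $\frac1{20}-o(1)$, the first consumer sees $X$ pass its first screen and leaves its third screen unobserved. If $X$ fails its first screen at its first or second inspection, with the third screen still unobserved, then the posterior mean of $\pi_1$ is $\frac1{10}+o(1)$. In that case $\tilde g^X_2\le\tilde g^X_1=-\frac15+o(1)$, and $X$ is never inspected again. Consequently
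\[
\Pr[X\in S(\tmM)]\le1-\tfrac9{10}-\tfrac1{20}\cdot\tfrac9{10}+o(1)=\tfrac{11}{200}+o(1).
\]
For small $\eta$ this is strictly below $\Pr[X\in S(\mM)]$.
\end{proof}

\end{document}
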